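\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\mathrm{tr}}}

\begin{document}

\title{Can Interacting Relativistic Particles Obey Liouville's Theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Liouville equation does not need a Hamiltonian. It only needs a flow that preserves the volume of the space of positions and momenta. I prove no-interaction theorems from this condition alone. If the equations of motion of two particles in three space dimensions are Poincar\'e and parity invariant and preserve volume, then the particles are never accelerated at the same time, and identical particles are free. For any number of particles, no Poincar\'e invariant dynamics that tends to a non-constant Newtonian potential as $c\to\infty$ preserves volume. The divergence of the flow, measured together with its first four derivatives, is at least of order $c^{-8}$. For two identical particles this order is attained with every central potential. No Lagrangian, Poisson bracket or conservation law is assumed for the relativistic system.
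\end{abstract}

\maketitle

\textbf{1.} The statistical mechanics of $N$ non-relativistic particles, with
\begin{equation}\label{H}
H=\sum_{a=1}^{N}\frac{p_a^2}{2m_a}+U(x_1,\dots,x_N),
\end{equation}
rests on the constancy of the Gibbs distribution $f$ along the motion. The Hamiltonian has a limited role in this. Take any equations of motion
\begin{equation}\label{eom}
\dot x_a=v_a(p_a),\qquad \dot p_a=F_a(z),\qquad z=(z_1,\dots,z_N),\quad z_a=(x_a,p_a)\in\mathbb{R}^6 .
\end{equation}
Conservation of probability gives
\begin{equation}\label{cont}
\frac{\partial f}{\partial t}+\sum_a\Big(v_a\cdot\frac{\partial f}{\partial x_a}+F_a\cdot\frac{\partial f}{\partial p_a}\Big)=-\Theta f,
\qquad
\Theta=\sum_a\frac{\partial}{\partial p_a}\cdot F_a .
\end{equation}
This is the Liouville equation exactly when $\Theta=0$, that is, when the flow preserves $\prod_a d^3x_a\,d^3p_a$. A Hamiltonian such as (\ref{H}) is one way to ensure this single scalar condition.

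\bigskip
\textbf{2.} In special relativity the Hamiltonian route is obstructed. Currie, Jordan and Sudarshan \cite{CJS}, Cannon and Jordan \cite{CJ} and Leutwyler \cite{Leutwyler} showed that particles are free if their world lines are covariant, their positions are canonical and the Poincar\'e group acts canonically. There are Lagrangian versions \cite{MMS,Ciaglia}, and Martin and Sanz found the order in $1/c$ at which the obstruction appears, namely $c^{-4}$ for interactions derived from field theory \cite{MS}. Van Dam and Wigner obtained a no-interaction theorem from conservation of the summed particle momenta \cite{VDW}. Without such hypotheses, invariant interacting equations of the form (\ref{eom}) do exist. They are the subject of predictive relativistic mechanics \cite{Currie,Hill,DV}. Relativistic statistical mechanics has been developed with many times, with predictive equations and with non-covariant canonical positions \cite{Hakim,LS,ACL}.

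Magpantay \cite{M1} argued that there is no relativistic Liouville equation, even for free particles, because the canonical Hamiltonian vanishes in $8N$ dimensions. In a sequel \cite{M2} he obtained a non-zero Hamiltonian, for evolution in an auxiliary parameter, by breaking the reparametrization symmetry. A vanishing canonical Hamiltonian cannot decide the matter, since the Newtonian system (\ref{H}) also acquires one when its time is parametrized. The canonical no-interaction theorems do not decide it either, since a flow can preserve volume without being Hamiltonian.

I therefore ask directly whether relativistic forces can have $\Theta=0$. Theorem \ref{two} answers this for two particles at any finite $c$. Theorem \ref{many} answers it for every $N$ and every Newtonian potential, with a lower bound on $\Theta$. Theorem \ref{sharp} shows that the order of the bound is optimal. I have not found these statements in the literature. The framework of Section 3 is standard \cite{Currie,Hill,DV}, and the lemma of Section 5 adapts a theorem of Rosenlicht.

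\bigskip
\textbf{3.} From now on $v_a=p_a/\mu_a$ with $\mu_a=(m_a^2+p_a^2/c^2)^{1/2}$ and $m_a>0$. Thus $p_a$ is the kinetic momentum, as are the spatial canonical momenta of \cite{M1}. Adding a position-dependent vector potential to $p_a$ would not change the volume. A \emph{state} is a point $z$ with distinct positions, and I write $x_{ab}=x_a-x_b$. The forces are $C^\infty$ on an open set $Z$ of states.

The system is \emph{Poincar\'e invariant} if the following holds near each state, on some interval of time around $t=0$: every Poincar\'e transformation close enough to the identity carries the world lines of a solution of (\ref{eom}) into the world lines of a solution. The infinitesimal form of this requirement is the Currie--Hill condition. The system is \emph{parity invariant} if $F_a(-z)=-F_a(z)$. Two particles are \emph{identical} if $m_1=m_2$ and $F_2(z_1,z_2)=F_1(z_2,z_1)$. Free particles are invariant and have $\Theta=0$, so they do obey a Liouville equation.

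For $N=2$ and $Z$ the set of all states, I will also need the covariant form of the dynamics. Use the signature $(+,-,-,-)$. Let $\mathcal S$ be the set of $(y_1,u_1,y_2,u_2)$, where the events $y_a$ are spacelike separated and the $u_a$ are unit future timelike vectors. Define four-accelerations $\xi_a$ on $\mathcal S$ by going to a frame in which both events have time zero and using (\ref{eom}) there.

The result does not depend on the frame. Any two such frames are joined by a continuous path of such frames, because rotations form a connected group and so does the stabilizer $SO^+(1,2)$ of $y_1-y_2$. Invariance applies in small steps along the path. So the $\xi_a$ are smooth and covariant.

By invariance again, $\xi_1$ gives the acceleration of particle 1 at $y_1$ whichever nearly simultaneous point $y_2$ of the other world line is used. Differentiating along that world line gives
\begin{equation}\label{pred}
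\Big(u_2\cdot\frac{\partial}{\partial y_2}+\xi_2\cdot\frac{\partial}{\partial u_2}\Big)\xi_1=0 ,
\end{equation}
and likewise with $1\leftrightarrow2$. By covariance (\ref{pred}) holds on all of $\mathcal S$.

\bigskip
\textbf{4.} Each particle has its own time, and this is what makes $\Theta=0$ restrictive. Let $z(t)$ be the solution with $z(0)=z$. For small $t_1,\dots,t_N$ define
\begin{equation}\label{W}
W(z;t_1,\dots,t_N)=\det\frac{\partial\big(z_1(t_1),\dots,z_N(t_N)\big)}{\partial z},\qquad L=\log W,
\end{equation}
and write $\partial_a=\partial/\partial t_a$.

Consider the frame moving with velocity $c^2w$. Its time is $t'=\gamma(t-w\cdot x)$, where $\gamma=(1-c^2w^2)^{-1/2}$. World line $a$ crosses the hyperplane $t'=\gamma s$ at the time $t_a$ that solves
\begin{equation}\label{cross}
t_a=s+w\cdot x_a(t_a).
\end{equation}
Let $z'$ be the state seen on this hyperplane in the moving frame.

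Put $X_a=x_a(t_a)$ and $P_a=p_a(t_a)$, regarded as functions of $z$ at fixed $s$ and $w$. Then $dt_a=w\cdot dX_a$. The differentials in (\ref{W}) are taken at fixed $t_a$, so they equal $dX_a-v_a(w\cdot dX_a)$ and $dP_a-F_a(w\cdot dX_a)$. Hence
\[
W=\prod_a(1-w\cdot v_a)\,\det\frac{\partial(X,P)}{\partial z}.
\]
On the hyperplane, the map $X_a\mapsto x_a'$ has Jacobian $1/\gamma$, and $P_a\mapsto p_a'$ has Jacobian $\gamma(1-w\cdot v_a)$. Therefore $W=\det(\partial z'/\partial z)$.

In an invariant system $z'$ solves (\ref{eom}) as a function of $t'$, so the logarithm of this determinant has $t'$-derivative $\Theta(z')$. Since $\partial t_a/\partial s=(1-w\cdot v_a)^{-1}$,
\begin{equation}\label{master}
\sum_a\frac{\partial_aL(z;t_1,\dots,t_N)}{1-w\cdot v_a(t_a)}=\gamma\,\Theta(z').
\end{equation}
This holds for all small $s$ and $w$. It also holds for any other boost that carries the solutions near $z$ into solutions.

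Now take $N=2$ and $\Theta\equiv0$. Call a state \emph{non-collinear} if $x_{12}\times(v_1-v_2)\neq0$. Equivalently, $y_1-y_2$, $u_1$ and $u_2$ are linearly independent. Such states are dense. Fix one, fix small $t_1,t_2$, and put $R=x_1(t_1)-x_2(t_2)$. Every small $w$ in the plane $w\cdot R=t_1-t_2$ satisfies (\ref{cross}) with a suitable small $s$. By (\ref{master}), the affine function
\[
w\mapsto(1-w\cdot v_2)\,\partial_1L+(1-w\cdot v_1)\,\partial_2L
\]
vanishes on an open piece of this plane. It is therefore a multiple of $t_1-t_2-w\cdot R$. In other words, $(1,v_2)\,\partial_1L+(1,v_1)\,\partial_2L$ is a multiple of $(t_1-t_2,R)$. These three vectors are independent, so $\partial_1L=\partial_2L=0$. Thus at every non-collinear state
\begin{equation}\label{W1}
W(z;t_1,t_2)=1\qquad\text{for all small $t_1,t_2$, equal or not.}
\end{equation}

\bigskip
\textbf{5.} Say that a function $K(t_1,t_2)$ has \emph{finite rank} if it is a finite sum of products of a smooth function of $t_1$ and a smooth function of $t_2$. Rosenlicht proved that an invertible regular function on a product of irreducible varieties is a product of functions on the factors \cite{Rosenlicht,Jaffe}. I need a version for smooth functions.

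\begin{lemma}\label{unit}
Let $K$ be a nowhere vanishing real function on an open rectangle $I\times J$. If $K$ and $1/K$ both have finite rank, then $\partial_1\partial_2\log|K|=0$.
\end{lemma}

\noindent\emph{Proof.} Let $\mathcal E$ and $\mathcal F$ be the complex spans of the functions $K(\cdot,t_2)$ and $1/K(\cdot,t_2)$, $t_2\in J$. Both are finite dimensional. Inside any given subinterval of $I$, choose a non-degenerate compact interval $I'$ on which the restriction of $\mathcal F$ has the least dimension. Restrict both spaces to $I'$.

By minimality, an element of $\mathcal F$ that vanishes on a subinterval of $I'$ is zero. So $\phi\psi\neq0$ for all non-zero $\phi\in\mathcal E$ and $\psi\in\mathcal F$. By compactness of the unit spheres, there is a $C>0$ with $\|\phi\|\,\|\psi\|\le C\|\phi\psi\|$ in the supremum norm.

Fix $t_0\in I'$ and consider the complex algebraic set
\[
\Gamma=\{(\phi,\psi)\in\mathcal E\times\mathcal F:\ \phi\psi=1,\ \phi(t_0)=1\}.
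\]
On $\Gamma$ both norms are at least 1, hence both are at most $C$. A bounded complex affine algebraic set is finite. The continuous path in $\Gamma$ given by $\phi=K(\cdot,t_2)/K(t_0,t_2)$, $\psi=1/\phi$ is therefore constant. So on $I'\times J$, $K$ is a function of $t_1$ times a function of $t_2$. The intervals $I'$ fill a dense subset of $I$, and the claim follows by continuity. \hfill$\square$

\bigskip
\textbf{6.} Let $N=2$, let the system be Poincar\'e and parity invariant on all states, and let $\Theta\equiv0$. I show that $F_1=0$ or $F_2=0$ at each state. By continuity it is enough to treat non-collinear states.

Put $y=y_1-y_2$. The vector $u_1-(u_1\cdot y)\,y/y^2$ is future timelike and orthogonal to $y$. In a frame with this time axis the two events are simultaneous, and the span of $y,u_1,u_2$ contains the time axis. The vanishing of $\xi_a$ does not depend on the frame. After a rotation and a translation, I may therefore assume that both positions and both momenta lie in the plane $x^3=0$.

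Reflection in this plane commutes with the flow and fixes the state. So the motion stays in the plane, and the matrix in (\ref{W}) splits into an even and an odd block:
\begin{equation}\label{split}
W=W_\parallel\,W_\perp .
\end{equation}
Here $W_\perp$ is the $4\times4$ determinant for the variations $(\delta x_1^3,\delta p_1^3,\delta x_2^3,\delta p_2^3)$. In each block, half of the rows depend only on $t_1$ and the other half only on $t_2$. By the Laplace expansion, $W_\parallel$ and $W_\perp$ have finite rank.

Symmetry determines $W_\perp$. The translation and the boost along $x^3$, and the two rotations that tilt the plane, give four solutions of the linearized equations:
\begin{equation}\label{tilt}
\delta x_a^3=k_0+k_1t+k_2x_a^1(t)+k_3x_a^2(t),\qquad \delta p_a^3=\mu_a\frac{d}{dt}\delta x_a^3 ,
\end{equation}
with constants $k_0,\dots,k_3$. Drop the third spatial component and define vectors in $\mathbb R^3$ by
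\[
Y=\big(t_1-t_2,\;x_1(t_1)-x_2(t_2)\big),\qquad T_a=\big(1,v_a(t_a)\big),\qquad A_a=\big(0,\dot v_a(t_a)\big).
\]
Write $[\,\cdot,\cdot,\cdot\,]$ for the determinant, and put $D=[Y,T_1,T_2]$. The values of the solutions (\ref{tilt}) at the times $t_1,t_2$ form the matrix with rows $(1,t_1,x_1)$, $\mu_1(0,T_1)$, $(1,t_2,x_2)$, $\mu_2(0,T_2)$. Its determinant is $\pm\mu_1\mu_2D$. Non-collinearity says that $D(0,0)\neq0$, so the four solutions are a basis of the odd variations. Hence
\begin{equation}\label{Wperp}
W_\perp=\frac{\mu_1(t_1)\,\mu_2(t_2)\,D(t_1,t_2)}{\mu_1(0)\,\mu_2(0)\,D(0,0)} .
\end{equation}

By (\ref{W1}), (\ref{split}) and (\ref{Wperp}), $1/D$ is a constant multiple of $\mu_1\mu_2W_\parallel$. Thus both $D$ and $1/D$ have finite rank. Lemma \ref{unit} gives $D\,\partial_1\partial_2D-\partial_1D\,\partial_2D=0$ near $(0,0)$. Since $\partial_1Y=T_1$ and $\partial_2Y=-T_2$,
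\[
\partial_1D=[Y,A_1,T_2],\qquad \partial_2D=[Y,T_1,A_2],\qquad \partial_1\partial_2D=[Y,A_1,A_2].
\]
The Pl\"ucker identity in the plane $\mathbb R^3/\mathbb RY$ now gives
\begin{equation}\label{product}
0=D\,\partial_1\partial_2D-\partial_1D\,\partial_2D=[Y,T_1,A_1]\;[Y,T_2,A_2].
\end{equation}

Suppose that the first factor vanishes on an open set. Then so does its $t_2$-derivative, which is $-[T_2,T_1,A_1]$. On that set $A_1$ lies in both $\mathrm{span}(Y,T_1)$ and $\mathrm{span}(T_2,T_1)$. As $D\ne0$, it is a multiple of $T_1$. Its time component is zero, so $A_1=0$ there. The same argument applies to the second factor and $A_2$.

If $A_1$ and $A_2$ were both non-zero at $(0,0)$, both factors would therefore have nowhere dense zero sets near $(0,0)$. This contradicts (\ref{product}). Hence $F_1=0$ or $F_2=0$. By covariance, $\xi_1=0$ or $\xi_2=0$ at each point of $\mathcal S$.

To conclude that both forces vanish, I add a weak form of Newton's third law:
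\begin{equation}\label{recip}
\text{at states with }p_1+p_2=0,\qquad F_1=0\iff F_2=0 .
\end{equation}
Identical particles satisfy it. After a translation such a state has $z_2=-z_1$, and then $F_2(z_1,z_2)=F_1(-z_1,-z_2)=-F_1(z_1,z_2)$.

Assume (\ref{recip}), and suppose that $\xi_1\neq0$ at some point of $\mathcal S$, which may be taken non-collinear. Move $y_2$ along the line $y_2+\lambda u_2$, keeping $y_1,u_1,u_2$ fixed. There is a value $\lambda_*$ at which the separation $y-\lambda u_2$ is orthogonal to the timelike vector $m_1u_1+m_2u_2$. The separation is non-zero there, so it is spacelike. Its square is convex in $\lambda$, so it is spacelike for all $\lambda$ between $0$ and $\lambda_*$.

Wherever $\xi_1\ne0$ on this segment we have $\xi_2=0$, and then (\ref{pred}) gives $d\xi_1/d\lambda=0$. The set on which $\xi_1$ keeps its initial value is thus open and closed. So $\xi_1\neq0$ and $\xi_2=0$ at $\lambda_*$. In the rest frame of $m_1u_1+m_2u_2$ this is a state with $p_1+p_2=0$, which contradicts (\ref{recip}). The same reasoning applies to $\xi_2$. This proves the first result.

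\begin{theorem}\label{two}
Let a system of two particles be Poincar\'e and parity invariant on the set of all states, and let it obey Liouville's theorem, $\Theta\equiv0$. Then at every state at least one of the two forces vanishes. If (\ref{recip}) holds, and in particular if the particles are identical, both forces vanish identically.
\end{theorem}

The step from (\ref{split}) to (\ref{product}) needs only that $1/W$ has finite rank, which gives a further consequence when $\Theta\ne0$. In an ensemble with initial distribution $f$, the joint density of $z_1(t_1)$ and $z_2(t_2)$ is $f(z)/W$. Consider a planar non-collinear state at which $f$ and both forces are non-zero. Near it, this density cannot be a finite sum of products of a smooth function of $(t_1,z_1)$ and one of $(t_2,z_2)$. In particular, no smooth ensemble there is uncorrelated at all pairs of nearby times.

\bigskip
\textbf{7.} Theorem \ref{two} extends to a gas through the cluster property. Let $N$ identical particles have $\Theta\equiv0$. Suppose that, as particles $3,\dots,N$ are removed to infinity, the forces and their momentum derivatives tend to those of an isolated pair together with $N-2$ free particles. Suppose also that the pair is Poincar\'e and parity invariant. Taking the limit in $\Theta=0$ shows that the pair obeys Liouville's theorem, so it is free. Thus \emph{a gas of identical particles with the cluster property that obeys Liouville's theorem has no two-body force}.

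Three examples show the limits of these conclusions. Put $y_{ab}=y_a-y_b$, $\gamma_{ab}=u_a\cdot u_b$ and $r_{ab}^2=(y_{ab}\cdot u_b)^2-y_{ab}^2$. The last quantity does not change when $y_b$ slides along $u_b$. Note also that $\partial_{p_a}\cdot F_a=0$ exactly when $\xi_a$, as a vector field in $u_a$, preserves the Lorentz invariant measure $d^3p_a/\mu_a$.

(a) \emph{Condition (\ref{recip}) cannot be dropped.} For any smooth function $\eta$, take
\[
\xi_2=0,\qquad \xi_1=\eta(r_{12}^2)\,\big[(y_{12}\cdot u_1)\,u_2-\gamma_{12}\,y_{12}\big].
\]
Particle 1 feels a Lorentz force that depends only on the straight world line of particle 2. This system is invariant. It has $\Theta=0$ because $\xi_1$ is an infinitesimal Lorentz transformation of $u_1$.

(b) \emph{The theorem fails in one space dimension.} There the familiar constant force $F_1=-F_2=\mathrm{const}\cdot\mathrm{sgn}(x_{12})$ is invariant and has $\Theta=0$.

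(c) \emph{Three-body forces can survive.} For three particles of equal mass and $\{a,b,d\}=\{1,2,3\}$, take
\[
\xi_a=\chi(\gamma_{bd})\,\psi(\gamma_{ab})\,\psi(\gamma_{ad})\,(r_{ab}^2-r_{ad}^2)\,\eta(r_{ab}^2)\,\eta(r_{ad}^2)\,\det[y_{ab},y_{ad},u_b,u_d]\;{*}(u_a\wedge u_b\wedge u_d).
\]
Here $*$ is the Hodge dual, $\eta$ has compact support, $\chi$ vanishes on $[2,\infty)$, and $\psi$ vanishes on $[1,3]$. The formula is symmetric in $b,d$, parity invariant and of finite range.

Every $\xi_a$ is orthogonal to all three velocities, so all the $\gamma_{ab}$ are constants of motion. The cut-offs then allow at most one particle to accelerate in a given motion. Its force depends only on the straight world lines of the other two, so the system is Poincar\'e invariant. The force rotates $u_a$ at a rate that this rotation leaves unchanged, so $\Theta=0$.

\bigskip
\textbf{8.} I now turn to arbitrary $N$ and arbitrary masses, without assuming parity. Let $F^c$ be Poincar\'e invariant forces on a fixed open set $Z$, for all large $c$, with divergence $\Theta_c$. Say that they have the \emph{Newtonian limit} $U$ if $F_a^c\to-\partial U/\partial x_a$ locally uniformly with all derivatives.

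The first step is to compute (\ref{W}) for the Newtonian system (\ref{H}). Let $U_{ab}$ be the $3\times3$ matrix $\partial^2U/\partial x_a\partial x_b$, and put
\[
k_{ab}=\frac{\tr(U_{ab}U_{ab}^{T})}{m_am_b}\ \ge0 .
\]
Use the variables $\zeta_a=(\delta x_a-t\,\delta p_a/m_a,\ \delta p_a)$. This change has determinant one, and the linearized equations become $\dot\zeta_a=\sum_bM_{ab}(t)\zeta_b$ with
\[
M_{ab}(t)=-\begin{pmatrix}-t/m_a\\ 1\end{pmatrix}U_{ab}(t)\begin{pmatrix}1& t/m_b\end{pmatrix}.
\]
Direct multiplication gives
\begin{equation}\label{traces}
\tr M_{aa}(t)=0,\qquad \tr\big[M_{ab}(t)M_{ba}(t')\big]=-(t-t')^2\big(k_{ab}+O(\tau)\big),
\end{equation}
for $|t|,|t'|\le\tau$, where $\tau=\max_a|t_a|$ and $k_{ab}$ is evaluated at $z$.

Iteration gives $W=\det(1+G_1+G_2+\cdots)$, where
\[
(G_1)_{ab}=\int_0^{t_a}M_{ab}(t)\,dt,\qquad (G_2)_{ab}=\sum_d\int_0^{t_a}\!dt\int_0^t\!dt'\,M_{ad}(t)M_{db}(t').
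\]
Rescaling every $\delta p_a$ by $\tau$ leaves the determinant unchanged and makes $M=O(\tau)$, so that $G_n=O(\tau^{2n})$. Hence $L=\tr G_1+\tr G_2-\frac12\tr G_1^2+O(\tau^6)$. By (\ref{traces}), $\tr G_1=0$, and up to $O(\tau^5)$,
\[
\tr G_2=-\frac1{12}\sum_{a,b}k_{ab}\,t_a^4,\qquad
\tr G_1^2=-\frac1{12}\sum_{a,b}k_{ab}\big[t_a^4+t_b^4-(t_a-t_b)^4\big].
\]
Therefore, in the Newtonian theory,
\begin{equation}\label{quartic}
L=-\frac1{12}\sum_{a<b}k_{ab}\,(t_a-t_b)^4+O(\tau^5).
\end{equation}
All the terms have the same sign, so different pairs cannot cancel.

Fix a unit vector $e$. Let $\ell_c(z;s,\omega)$ be the value of $L$ for the forces $F^c$ at the times (\ref{cross}) with $w=\omega e$. Define $\ell_\infty$ in the same way for the Newtonian system. These definitions involve only the flows, so $\ell_c\to\ell_\infty$ with all derivatives near $s=\omega=0$. By (\ref{quartic}),
\begin{equation}\label{Q}
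\partial_\omega^4\ell_\infty(z;0,0)=-2Q_e,\qquad Q_e=\sum_{a<b}k_{ab}\,(e\cdot x_{ab})^4 .
\end{equation}
The Newtonian flow preserves volume, so $\ell_\infty(z;s,\omega)=\ell_\infty(z(s);0,\omega)$. Thus $\partial_s\partial_\omega^4\ell_\infty(z;0,0)=-2\dot Q_e$, where
\[
\dot Q_e=\sum_a\frac{p_a}{m_a}\cdot\frac{\partial Q_e}{\partial x_a}.
\]

The left side of (\ref{master}) is $\partial_s\ell_c$. Set $s=0$, and let $B^c_\beta z$ denote the state $z'$ in the frame with velocity $\beta e$, where $\beta=c^2\omega$. Since $\partial_\omega=c^2\partial_\beta$, four derivatives of (\ref{master}) give
\begin{equation}\label{limit}
\lim_{c\to\infty}c^8\,\frac{\partial^4}{\partial\beta^4}\Big[\gamma\,\Theta_c(B^c_\beta z)\Big]_{\beta=0}=-2\dot Q_e(z).
\end{equation}

As $c\to\infty$, $\gamma$ tends to 1 and $B^c_\beta z$ tends to the Galilean boost $(x_a,\,p_a-m_a\beta e)$, with all $\beta$-derivatives. The fourth derivative in (\ref{limit}) is therefore a linear combination of the derivatives $\partial_z^\alpha\Theta_c(z)$ with $|\alpha|\le4$. Its coefficients tend to those of $(\sum_am_a\,e\cdot\partial_{p_a})^4$. The absolute values of the limiting coefficients add up to at most $9(\sum_am_a)^4$. It follows that
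\begin{equation}\label{bound}
\liminf_{c\to\infty}\;c^8\max_{|\alpha|\le4}\big|\partial_z^\alpha\Theta_c(z)\big|\ \ge\ \frac{2\,|\dot Q_e(z)|}{9\,(\sum_am_a)^4}.
\end{equation}

It remains to see when the right side can be non-zero. Suppose that it vanishes for all $z\in Z$ and all $e$. The momenta range over an open set, so each $Q_e$ is locally constant on the configurations that occur in $Z$.

First let $U=\sum_{a<b}V_{ab}(|x_{ab}|)$. Then $k_{ab}$ depends only on $x_{ab}$. The equation $\partial^2Q_e/\partial x_a\partial x_b=0$ says that $k_{ab}\,(e\cdot x_{ab})^4$ is locally an affine function of $x_{ab}$. At a given configuration choose $e$ orthogonal to $x_{ab}$. The affine function and its gradient vanish there, so it is zero nearby. Hence $k_{ab}=0$. But $U_{ab}$ has the eigenvalue $-V_{ab}'(r)/r$ at $r=|x_{ab}|$, so $V_{ab}'(r)=0$.

Next let $U$ be any translation and rotation invariant potential, and let every configuration of distinct points occur in $Z$. These configurations form a connected set, so $Q_e$ is constant. It vanishes on configurations lying in a plane orthogonal to $e$, so it is zero. Since $e$ is arbitrary, $U_{ab}=0$ for $a\neq b$. Translation invariance gives $U_{aa}=-\sum_{b\ne a}U_{ab}=0$. Thus $U$ is affine, and by rotation invariance it is constant. This proves the second result.

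\begin{theorem}\label{many}
Let $N\ge2$, and let $F^c$ be Poincar\'e invariant forces on $Z$ with Newtonian limit $U$. Then (\ref{bound}) holds for all $z\in Z$ and all unit vectors $e$. Its right side is positive for some $z$ and $e$ in each of the following cases.

(i) $U$ is a sum of central pair potentials, and some pair force is non-zero at some state of $Z$.

(ii) $U$ is any non-constant translation and rotation invariant potential, and every configuration of distinct points occurs in $Z$.

\noindent In both cases Liouville's theorem fails for all sufficiently large $c$.
\end{theorem}

In case (i) the set $Z$ may be arbitrarily small. Restricting the system to low speeds or to a small region of phase space therefore does not restore Liouville's theorem.

\bigskip
\textbf{9.} The exponent 8 cannot be lowered. To show this, I construct an invariant system of two identical particles of mass $m$ with a given central potential $V$. Put $\epsilon=c^{-2}$. Consider the centre-of-momentum motions
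\begin{equation}\label{cm}
x_1=-x_2=q,\quad p_1=-p_2=p,\qquad \dot q=v(p),\quad \dot p=g(q,p)=g_0+\epsilon g_1+\epsilon^2g_2+\epsilon^3g_3 .
\end{equation}
Here $g_0=-(\nabla V)(2q)$, and $g_1,g_2,g_3$ are smooth $O(3)$-covariant functions to be chosen.

Take the motion with initial data $(q,p)$, boost it by a velocity $\beta\in\mathbb R^3$, translate it by $b\in\mathbb R^3$, and read off the state at $t=0$. This defines a map $\Phi_\epsilon(b,\beta,q,p)$ that is smooth in $\epsilon$ down to $\epsilon=0$, where
\[
\Phi_0=(b+q,\ m\beta+p,\ b-q,\ m\beta-p).
\]
The map $\Phi_0$ is a diffeomorphism onto the set of all states. So on any relatively compact open set $Z$ of states, $\Phi_\epsilon$ has a smooth inverse close to $\Phi_0^{-1}$ when $\epsilon$ is small. Define $F_a$ as $dp_a/dt$ on the pair of world lines that this inverse assigns to a state. The Taylor coefficients of $F_a$ in $\epsilon$ do not depend on $Z$, so $Z$ may be enlarged whenever necessary.

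The motions (\ref{cm}) are permuted by time translations, rotations, parity and particle exchange. The family of their boosts and translates is therefore mapped to itself by Poincar\'e transformations, parity and exchange. Hence its members solve (\ref{eom}), the system has all these invariances, and (\ref{master}) holds for the boosts used in the construction.

At $\epsilon=0$ the construction gives $F_1=-F_2=g\big(x_{12}/2,(p_1-p_2)/2\big)$. So the Newtonian limit is $V$. It also follows that adding the term $\epsilon^ng_n$ leaves $\Theta$ unchanged below order $\epsilon^n$, and adds $\partial_p\cdot g_n$ to its $\epsilon^n$ coefficient. Let $\theta_n(q,p)$ be this coefficient on the states (\ref{cm}) before the addition. It is $O(3)$-invariant. For $n=1,2,3$ in turn, choose
\[
g_n(q,p)=-p\int_0^1\sigma^2\,\theta_n(q,\sigma p)\,d\sigma ,
\]
which satisfies $\partial_p\cdot g_n=-\theta_n$. Then $\Theta=O(\epsilon^4)$ on centre-of-momentum states.

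To reach the other states, let $z$ be of the form (\ref{cm}). It is fixed by parity combined with exchange, so $L(z;t_1,t_2)$ is symmetric in $t_1,t_2$. With $\bar t=(t_1+t_2)/2$ and $\Delta=t_1-t_2$,
\[
L=L_0(\bar t)+\Delta^2L_2(\bar t)+\Delta^4L_4(\bar t,\Delta),
\]
where all the functions are also smooth in $\epsilon$. We have $L_0'=\Theta(z(\bar t))=O(\epsilon^4)$, and $8L_2=L_0''-4\,\partial_1\partial_2L$ on the diagonal $t_1=t_2$. Expanding the determinant (\ref{W}) about the diagonal gives
\[
\partial_1\partial_2L\big|_{t_1=t_2}=-\tr\Big(\frac{\partial F_1}{\partial p_2}\,\frac{\partial F_2}{\partial p_1}\Big)=O(\epsilon^2),
\]
because the forces do not depend on the momenta at $\epsilon=0$. So $L_2=O(\epsilon^2)$. These estimates also hold for derivatives in $\bar t$.

Up to a translation, every state is the image $z'$ of such a $z$, with $s=0$ and $w=O(\epsilon)$. Then $\Delta=O(\epsilon)$, and the numbers $\nu_a=(1-w\cdot v_a)^{-1}$ differ by $O(\epsilon)$. Equation (\ref{master}) becomes
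\[
\gamma\,\Theta(z')=\tfrac12(\nu_1+\nu_2)\,\partial_{\bar t}L+(\nu_1-\nu_2)\,\partial_\Delta L
=O(\epsilon^4)+O(\epsilon)\,O(\epsilon^3).
\]
Thus the Taylor coefficients of $\Theta$ through order $\epsilon^3$ vanish identically. Since $\Theta$ is smooth in $\epsilon$ and the state, the estimate also holds for all its derivatives in the state.

\begin{theorem}\label{sharp}
Let $V$ be a central potential, smooth away from the origin, and let $Z$ be a relatively compact open set of two-particle states. For all large $c$ there is a Poincar\'e and parity invariant system of two identical particles, on an open set containing $Z$, with Newtonian limit $V$ and with $\partial_z^\alpha\Theta_c=O(c^{-8})$ uniformly on $Z$ for every $\alpha$.
\end{theorem}

\bigskip
\textbf{10.} The non-existence claimed in \cite{M1} thus holds in a corrected form, which does not rely on the canonical formalism. Free particles obey the Liouville equation. Two identical particles with Poincar\'e and parity invariant forces obey it only if they are free. No relativistic extension of (\ref{H}) of the form (\ref{eom}) obeys it for large $c$, whatever the number of particles, unless $U$ is constant. For a pair, the equation can be maintained through third post-Newtonian order, and it must fail at the fourth.

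These results concern the volume $\prod_ad^3x_a\,d^3p_a$ and equations that are determined by instantaneous positions and momenta. They do not cover delay equations whose initial data are whole segments of world lines. Nor do they exclude an invariant volume that depends on the interaction, as arises when the positions are not canonical. A relativistic kinetic theory of interacting particles based on (\ref{eom}) must either use such a volume or keep the term $-\Theta f$ in (\ref{cont}).

Parity and the third space dimension enter the proof of Theorem \ref{two} through the splitting (\ref{split}). Whether that theorem remains true for parity violating forces at finite $c$, or in two space dimensions, is left open.

\end{document}
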